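\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[margin=1.2in]{geometry}

\newcommand{\head}[1]{\medskip\noindent{\bf #1}\nopagebreak[4]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}%
  \begin{namedtheorem}}{\end{namedtheorem}}

\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\pml}{\mathcal{PML}}
\newcommand{\ray}{\mathbf{r}}
\newcommand{\geod}{\mathbf{g}}
\newcommand{\thick}{\Teich_{\ge\epsilon}(S)}
\newcommand{\nbhd}{\mathcal{N}}

\newcommand{\relc}{Suppose $\ray$ and $\ray'$ are Weil-Petersson
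geodesic rays in $\Teich(S)$, with arbitrary basepoints, such that
$\ray$ is recurrent and $\lambda(\ray')=\lambda(\ray)$. Then $\ray'$
has infinite length and is strongly asymptotic to $\ray$: for some
$c\in\mathbb{R}$,
$$d(\ray(t),\ray'(t+c))\to 0\quad\text{as } t\to\infty .$$}

\newcommand{\focus}{Let $\mu$ be a nonzero measured lamination whose
length is bounded along a recurrent ray $\ray$, and let $\{Y_k\}$ be
any sequence that shrinks $\mu$. Then for each $t\ge0$ the direction
from $\ray(t)$ to $Y_k$ converges to the tangent vector $\dot\ray(t)$.}

\begin{document}

\title{\bf Recurrent Weil-Petersson rays: angles, lengths, and ending
laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brock, Masur and Minsky that a
recurrent Weil-Petersson geodesic ray is strongly asymptotic to every
ray with the same ending lamination. The proof plays a differential
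inequality for angles against the strict convexity of length
functions. It takes place inside Teichm\"uller space, and uses no
metric completion, ruled surfaces or visibility theorem. That the
ending lamination fills the surface comes out as a by-product.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns geodesic rays in the Weil-Petersson metric on
$\Teich(S)$, the Teichm\"uller space of a compact oriented surface $S$
with $\chi(S)<0$.

Brock, Masur and Minsky \cite{BMM} attach to such a ray $\ray$ an
{\em ending lamination} $\lambda(\ray)$, which records the limits of
the curves that have moderate length somewhere along $\ray$. Their main
result says that this invariant determines the ray asymptotically,
provided the ray is {\em recurrent}, meaning that it returns to a fixed
thick part at arbitrarily late times. Our purpose is to give a simpler
proof.

\begin{theorem}{\sc (Recurrent Ending Lamination Theorem
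\cite[Thm.~1.1]{BMM})}
\label{theorem:relc}
\relc
\end{theorem}

No recurrence is assumed of $\ray'$. Nor is $\lambda(\ray)$ assumed to
be uniquely ergodic, and by examples of Brock and Modami \cite{BM} it
need not be.

\head{Earlier work.} The proof in \cite{BMM} has three stages.
\begin{enumerate}
\item The Gauss-Bonnet theorem on ruled triangles shows that a ray
asymptotic to a recurrent ray is strongly asymptotic to it. Together
with the CAT(0) geometry of the completion and the non-refraction of
its geodesics, it also gives a {\em visibility theorem}: a recurrent
ray is joined to any other infinite ray at its basepoint by a
bi-infinite geodesic.
\item Auxiliary rays are built in product strata of the completion,
and visibility is applied to them to show that $\lambda(\ray)$ fills.
\item Filling ensures that certain limits of pinching rays are
infinite. Visibility then shows that all measures on $\lambda(\ray)$
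have bounded length along $\ray$, and finally that $\ray$ is unique.
\end{enumerate}
Modami \cite{Mod} extends the theorem to a class of rays that need not
recur, by the same strategy. Ruled surfaces also underlie the
visibility results of Hamenst\"adt \cite[\S3]{Ham} and of Minsky and
Modami \cite{MM}. We know of no proof of Theorem~\ref{theorem:relc}
along other lines.

\head{Shrinking sequences.} In place of rays and points at infinity we
use sequences of points in $\Teich(S)$. Say that $\{Y_k\}$
{\em shrinks} a nonzero measured lamination $\mu$ if
$\ell_{\mu_k}(Y_k)\to0$ for some measured laminations $\mu_k\to\mu$.
One statement then does the work of the visibility theorem and of the
auxiliary rays.

\begin{theorem}{\sc (Focusing)}
\label{theorem:focus}
\focus
\end{theorem}

The reason is as follows. The angle between $\ray$ and the direction to
a fixed point never decreases along $\ray$, and it opens at a definite
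rate in the thick part. An angle that started out bounded away from $0$
would thus be close to $\pi$ at some late thick point. There $\ell_\mu$
would be non-increasing in two nearly opposite directions, which strict
convexity forbids.

Theorem~\ref{theorem:relc} comes from two applications of
Theorem~\ref{theorem:focus}. The first, to a sequence that shrinks two
measures at once, deals with the possible failure of unique ergodicity.
The second is to a sequence of points on $\ray'$. Since only finite
segments are involved, we never need to know beforehand that a ray is
infinite, and the filling property is not needed.

\head{Sources of the ideas.} No result of \cite{BMM} is used in the
proof, but several ideas are theirs. The main one is to set the
curvature collected in the thick part against strict convexity.
Lemmas~\ref{lem:limit}, \ref{lem:ending} and \ref{lem:decay} adapt
their Lemmas 2.10, 2.9 and 4.3, and our sum of two measures stands in
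for the sum of all ergodic measures in their Lemma~4.5. The angle
estimate of Section~\ref{section:thick} is a local form of the
classical Hessian comparison, in the spirit of the visibility condition
of Eberlein and O'Neill \cite{EO}. What is new here is
Theorem~\ref{theorem:focus} and the route through it.

\head{Plan of the paper.} Section~\ref{section:prelim} states the
standard facts we quote, recalls the definition of the ending
lamination, and introduces shrinking sequences.
Section~\ref{section:thick} gives two estimates in the thick part, one
for angles and one for lengths. Section~\ref{section:recurrent} proves
the two theorems.

\section{Rays, laminations, and shrinking sequences}
\label{section:prelim}

We first collect the background needed in the sequel. We assume $S$ is
not a pair of pants, since in that case there are no rays.

\head{The Weil-Petersson metric.} Points of $\Teich(S)$ are marked
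complete hyperbolic structures of finite area on the interior of $S$.
The Weil-Petersson metric is an incomplete Riemannian metric on
$\Teich(S)$, invariant under the mapping class group $\Mod(S)$. We
write $d$ for its distance, and give all geodesics unit speed.

\begin{theorem}[Tromba, Wolpert \cite{Tro,W1,W2}]
\label{theorem:wp}
The sectional curvatures are negative. For each $Z\in\Teich(S)$, the
exponential map $\exp_Z$ is a diffeomorphism from its open domain of
definition onto $\Teich(S)$.
\end{theorem}

Thus all geodesics minimize, any two points are joined by a unique
segment $\overline{ZY}$, and $d$ is smooth off the diagonal. By the
second variation formula, $d(\geod(t),\geod'(t))$ is convex in $t$ for
any two geodesics $\geod$ and $\geod'$. The {\em direction} from $Z$ to
$Y\ne Z$ is the initial unit tangent of $\overline{ZY}$, and
$\angle_Z(P,Y)$ is the angle between the directions from $Z$ to $P$ and
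to $Y$.

The {\em thick part} $\thick$ consists of the surfaces with no closed
geodesic shorter than $\epsilon$. By Mumford's theorem, $\Mod(S)$ acts
on it cocompactly. By Bers's theorem, there is a constant $L_S$ such
that every $X\in\Teich(S)$ has a pants decomposition by geodesics of
length at most $L_S$. The curves of such decompositions are the
{\em Bers curves} of $X$. See \cite{Bus} for both theorems.

\head{Measured laminations.} Let $\ml(S)$ be the space of compactly
supported measured geodesic laminations, and $\pml(S)$ its compact
projectivization. The intersection number $i(\mu,\nu)$ and the length
$\ell_\mu(X)$ are jointly continuous in their arguments and homogeneous
in each measure, and $\ell_\mu>0$ for $\mu\ne0$ (see \cite{Bon,Ker2}).
We have $i(\mu,\nu)=0$ exactly when no leaf of $\mu$ crosses a leaf of
$\nu$. In that case $\mu+\nu$ is a measured lamination, and
$\ell_{\mu+\nu}=\ell_\mu+\ell_\nu$.

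\begin{theorem}[Wolpert \cite{W2,W3}]
\label{theorem:convex}
For each nonzero $\mu\in\ml(S)$, the function $\ell_\mu$ is strictly
convex along Weil-Petersson geodesics.
\end{theorem}

In particular, a length function that is bounded along an infinite ray
is non-increasing along it.

We also need the classical fact that
\begin{equation}
\label{eq:inf}
\inf_{Y\in\Teich(S)}\ell_\mu(Y)=0\qquad\text{for each }\mu\in\ml(S).
\end{equation}
Indeed, $\ell_\mu(Y)^2\le2\pi|\chi(S)|\Ext_\mu(Y)$, where $\Ext$ is
extremal length. This holds for simple closed curves by the definition
of $\Ext$, and for all $\mu$ by continuity \cite{Ker1}. Along a
Teichm\"uller ray that contracts the leaves of the foliation
corresponding to $\mu$, the function $\Ext_\mu$ decays like $e^{-2t}$
(see \cite{HM,Ker1,GM}).

\head{Rays and ending laminations.} The following definitions are those
of \cite{BMM}. A {\em ray} is a geodesic
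$\ray\colon[0,\omega)\to\Teich(S)$, with $\omega\le\infty$, that leaves
every compact set. It is {\em recurrent} if $\ray(t_n)\in\thick$ for
some $\epsilon>0$ and some times $t_n\to\infty$.

\begin{defn}
A {\em pinching curve} for $\ray$ is a simple closed curve $\gamma$
with $\ell_\gamma(\ray(t))\to0$ as $t\to\omega$. An {\em ending
measure} for $\ray$ is a nonzero $\mu\in\ml(S)$ whose projective class
is the limit of a sequence of distinct curves, each a Bers curve of
some point of $\ray$. The {\em ending lamination} $\lambda(\ray)$ is
the union of the pinching curves and the supports of the ending
measures.
\end{defn}

For recurrent $\ray$, we will check in Proposition~\ref{prop:bounded}
that this union is non-empty and that its leaves do not cross.

\head{Shrinking sequences.} Recall that $\{Y_k\}$ {\em shrinks}
$\mu\ne0$ if there are $\mu_k\to\mu$ in $\ml(S)$ with
$\ell_{\mu_k}(Y_k)\to0$. This property passes to subsequences. Such a
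sequence leaves every compact set, because $\ell_\mu$ would vanish at
an accumulation point.

\begin{lem}
\label{lem:limit}
Suppose $\{Y_k\}$ shrinks $\mu$, and the directions $w_k$ from a point
$Z$ to $Y_k$ converge to $w$. Then
$$\ell_\mu(\exp_Z(sw))\le\ell_\mu(Z)$$
for every $s\ge0$ at which the left side is defined.
\end{lem}

\begin{proof}
Fix such an $s$. For large $k$ the segments $\exp_Z([0,s]w_k)$ are
defined and lie in one compact set, so they do not contain $Y_k$. Hence
$\exp_Z(sw_k)$ lies on $\overline{ZY_k}$, and convexity gives
$$\ell_{\mu_k}(\exp_Z(sw_k))\le
\max\{\ell_{\mu_k}(Z),\ \ell_{\mu_k}(Y_k)\}.$$
Now let $k\to\infty$.
\end{proof}

\begin{lem}
\label{lem:ending}
Let $\mu$ be a pinching curve or an ending measure for a ray $\ray$.
Then some sequence of points on $\ray$ shrinks $\mu$, and $\ell_\mu$ is
bounded along $\ray$.
\end{lem}

\begin{proof}
For a pinching curve the first assertion is immediate. For an ending
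measure, write $\mu=\lim c_k\gamma_k$, where $c_k>0$ and the $\gamma_k$
are distinct Bers curves of points $Y_k$ on $\ray$. On the fixed
surface $\ray(0)$, the lengths of the distinct curves $\gamma_k$ tend
to infinity while those of $c_k\gamma_k$ converge. So $c_k\to0$, and
$\ell_{c_k\gamma_k}(Y_k)\le c_kL_S\to0$.

The second assertion is Lemma~\ref{lem:limit} with $Z=\ray(0)$ and
$w_k=\dot\ray(0)$.
\end{proof}

\section{Angles and lengths in the thick part}
\label{section:thick}

This section supplies the two estimates that drive the proof. Fix
$\epsilon>0$. By cocompactness there are $\delta,a>0$ such that
geodesics issuing from $\thick$ are defined for time at least
$2\delta$, and the sectional curvatures are at most $-a$ on the
$2\delta$-neighborhood of $\thick$. Let $\nbhd$ be the
$\delta$-neighborhood of $\thick$, and set
$$\kappa=\tfrac14\min\{a\delta,\ 1/\delta\}.$$

\head{Angles.} Given a geodesic $\geod$ and a point $Y\ne\geod(t)$, let
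$\theta_Y(t)\in[0,\pi]$ be the angle between $\dot\geod(t)$ and the
direction from $\geod(t)$ to $Y$. We put $\tan(\pi/2)=\infty$.

\begin{lem}
\label{lem:angle}
Suppose the geodesic $\geod\colon[t_0,t_1]\to\Teich(S)$ misses $Y$ and
spends total time at least $m$ in $\nbhd$. Then
$$\tan\frac{\theta_Y(t_0)}2\ \le\ e^{-\kappa m}\,
\tan\frac{\theta_Y(t_1)}2 .$$
\end{lem}

\begin{proof}
Write $\theta=\theta_Y$. If $\theta$ takes the value $0$ or $\pi$, then
$Y$ lies on an extension of $\geod$, so $\theta$ is constant and the
inequality is trivial. Otherwise $\theta$ is smooth, and the first and
second variation formulas for $u(t)=d(\geod(t),Y)$ read
$$u'=-\cos\theta,\qquad u''=I\sin^2\theta,\qquad
I=\int_0^{u}\left(|J'|^2-K|J|^2\right)ds .$$
Here $J$ is a normal Jacobi field along the segment from $\geod(t)$ to
$Y$, with $|J(0)|=1$ and $J(u)=0$, and $K<0$ is the curvature of the
plane spanned by $J$ and the segment. It follows that
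$\theta'=I\sin\theta$, that is,
$$\frac{d}{dt}\log\tan\frac\theta2=I .$$

Since $I\ge0$, it remains to see that $I\ge\kappa$ when
$\geod(t)\in\nbhd$. If $|J(s)|\le1/2$ for some $s\le\min\{u,\delta\}$,
the Cauchy-Schwarz inequality gives
$I\ge\int_0^s|J'|^2\ge1/(4\delta)$. If not, then $u>\delta$, and on
$[0,\delta]$ we have $|J|>1/2$ and $K\le-a$. In this case
$I\ge a\delta/4$.
\end{proof}

Consequently, a segment that subtends an angle close to $\pi$ at a
thick point must pass close to that point.

\begin{cor}
\label{cor:close}
Let $Z\in\thick$, let $P,Y\ne Z$, and let $h=d(Z,\overline{PY})$. Then
$$\angle_Z(P,Y)\le4\arctan e^{-\kappa\min\{h,\delta\}} .$$
\end{cor}

\begin{proof}
We may assume $h>0$. Let $\geod\colon[0,h]\to\Teich(S)$ run from $Z$ to
the nearest point $Q$ of $\overline{PY}$. It spends time at least
$\min\{h,\delta\}$ in $\nbhd$. Let $W$ be either $P$ or $Y$. If $W=Q$,
then $\theta_W(0)=0$. Otherwise $\geod$ misses $W$, and
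$\theta_W(h)\le\pi/2$ because the distance from $Z$ does not decrease
as one moves from $Q$ toward $W$. By Lemma~\ref{lem:angle}, in both
cases
$$\theta_W(0)\le2\arctan e^{-\kappa\min\{h,\delta\}} .$$
Finally, $\angle_Z(P,Y)\le\theta_P(0)+\theta_Y(0)$.
\end{proof}

\head{Lengths.} On the thick part, strict convexity is uniform and
survives a small bend.

\begin{lem}
\label{lem:uniform}
There is an $\eta\in(0,1]$ with the following property. If
$Z\in\thick$, if $\mu\in\ml(S)$ is nonzero, and if $v$ and $w$ are unit
vectors at $Z$ making an angle at least $\pi-\eta$, then
$$\ell_\mu(\exp_Z(\delta v))+\ell_\mu(\exp_Z(\delta w))
\ \ge\ (2+\eta)\,\ell_\mu(Z).$$
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(Z_n,\mu_n,v_n,w_n)$ for
$\eta=1/n$. After applying mapping classes, rescaling $\mu_n$ and
passing to a subsequence, they converge to some $(Z,\mu,v,-v)$ with
$\mu\ne0$. Then
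$\ell_\mu(\exp_Z(\delta v))+\ell_\mu(\exp_Z(-\delta v))\le2\ell_\mu(Z)$,
contrary to Theorem~\ref{theorem:convex}.
\end{proof}

\section{The ending lamination of a recurrent ray}
\label{section:recurrent}

We now prove the two theorems of the introduction. Throughout, $\ray$
is a recurrent ray, with $\ray(t_n)\in\thick$ for times $t_n\to\infty$.
The notation of Section~\ref{section:thick} refers to this $\epsilon$,
and the angles $\theta_Y(t)$ are measured along $\ray$. Since
$\ray([t_n,t_n+\delta))\subset\nbhd$, the time $m(t,T)$ that
$\ray|_{[t,T]}$ spends in $\nbhd$ tends to infinity with $T$, for each
fixed $t$.

\begin{named}{Theorem~\ref{theorem:focus}}{\sc (Focusing)}
\focus
\end{named}

\begin{proof}
Fix $t_n>t$, and put $Z=\ray(t_n)$ and $v=\dot\ray(t_n)$. Let $w$ be
any accumulation point of the directions from $Z$ to $Y_k$. Because
$\ell_\mu$ is non-increasing along $\ray$, we have
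$\ell_\mu(\exp_Z(\delta v))\le\ell_\mu(Z)$. By Lemma~\ref{lem:limit},
the same holds with $w$ in place of $v$. So by
Lemma~\ref{lem:uniform}, the angle between $v$ and $w$ is less than
$\pi-\eta$. Thus $\limsup_k\theta_{Y_k}(t_n)\le\pi-\eta$.

For large $k$ the segment $\ray([t,t_n])$ misses $Y_k$, and
Lemma~\ref{lem:angle} gives
$$\limsup_{k\to\infty}\ \tan\frac{\theta_{Y_k}(t)}2\ \le\
e^{-\kappa\,m(t,t_n)}\cot\frac\eta2 .$$
Letting $n\to\infty$, we find that $\theta_{Y_k}(t)\to0$.
\end{proof}

Next we determine which laminations have bounded length along $\ray$.

\begin{lem}
\label{lem:decay}
If $\ell_\mu$ is bounded along $\ray$, then $\ell_\mu(\ray(t))\to0$. In
particular, no simple closed curve has bounded length along $\ray$.
\end{lem}

\begin{proof}
We may assume $\mu\ne0$. The length decreases to a limit $b\ge0$. Apply
Lemma~\ref{lem:uniform} at $\ray(t_n)$ with $v=-w=\dot\ray(t_n)$, and
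let $n\to\infty$. This gives $2b\ge(2+\eta)b$, so $b=0$. A simple
closed curve, however, has length at least $\epsilon$ at every
$\ray(t_n)$.
\end{proof}

\begin{prop}
\label{prop:bounded}
The ray $\ray$ has an ending measure. If $\mu$ is any ending measure
for $\ray$ and $\nu\in\ml(S)$ is nonzero, then
$$\ell_\nu\text{ is bounded along }\ray
\quad\Longleftrightarrow\quad i(\mu,\nu)=0 .$$
In particular, $\lambda(\ray)$ is non-empty and no two of its leaves
cross.
\end{prop}

\begin{proof}
Choose a Bers curve of each $\ray(t_n)$. A curve chosen infinitely
often would have bounded length along $\ray$ by convexity, contrary to
Lemma~\ref{lem:decay}. So infinitely many distinct curves are chosen,
and an accumulation point in $\pml(S)$ gives an ending measure.

Let $\mu$ be any ending measure. By Lemma~\ref{lem:ending}, $\ell_\mu$
is bounded along $\ray$. Suppose $\ell_\nu$ is bounded as well. The
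ratio $i(\mu,\nu)/(\ell_\mu(Z)\ell_\nu(Z))$ defines a continuous
$\Mod(S)$-invariant function on $\pml(S)\times\pml(S)\times\thick$, so
it is bounded by a constant $C$. By Lemma~\ref{lem:decay},
$$i(\mu,\nu)\le C\,\ell_\mu(\ray(t_n))\,\ell_\nu(\ray(t_n))\to0 .$$

Conversely, suppose $i(\mu,\nu)=0$. Applying (\ref{eq:inf}) to
$\mu+\nu$, we obtain points $Y_k$ with
$\ell_\mu(Y_k)+\ell_\nu(Y_k)\to0$. This sequence shrinks $\mu$, so by
Theorem~\ref{theorem:focus} the directions from $\ray(0)$ to $Y_k$
converge to $\dot\ray(0)$. It also shrinks $\nu$, so
Lemma~\ref{lem:limit} gives $\ell_\nu(\ray(t))\le\ell_\nu(\ray(0))$ for
all $t$.

For the last assertion, $\ray$ has no pinching curves by
Lemma~\ref{lem:decay}. Its ending measures all have bounded length, so
any two of them have intersection number zero.
\end{proof}

It remains to apply focusing to points of the second ray.

\begin{named}{Theorem~\ref{theorem:relc}}
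{\sc (Recurrent Ending Lamination Theorem)}
\relc
\end{named}

\begin{proof}
Let $\mu$ be an ending measure for $\ray$. Since
$\lambda(\ray')=\lambda(\ray)$ is non-empty, $\ray'$ has a pinching
curve or an ending measure $\nu$. The leaves of $\mu$ and of $\nu$
belong to $\lambda(\ray)$, so $i(\mu,\nu)=0$, and $\ell_\nu$ is bounded
along $\ray$ by Proposition~\ref{prop:bounded}. By
Lemma~\ref{lem:ending}, some sequence of points $Y_k$ on $\ray'$
shrinks $\nu$. Theorem~\ref{theorem:focus} therefore lets us choose
indices $k_n$ with
$$\theta_{Y_{k_n}}(t_n)\to0 .$$

Let $P=\ray'(0)$. The distance $d(\ray(t),P)$ tends to infinity, so its
derivative $-\cos\theta_P(t)$ is positive at some time $\tau$ with
$P\notin\ray([\tau,\infty))$. Then $\theta_P(\tau)>\pi/2$, and
Lemma~\ref{lem:angle} gives
$\tan(\theta_P(t_n)/2)\ge e^{\kappa\,m(\tau,t_n)}\to\infty$. Thus
$\theta_P(t_n)\to\pi$, and
$$\angle_{\ray(t_n)}(P,Y_{k_n})\ \ge\
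\theta_P(t_n)-\theta_{Y_{k_n}}(t_n)\ \to\ \pi .$$
The segment $\overline{PY_{k_n}}$ is part of $\ray'$. So by
Corollary~\ref{cor:close}, there are times $s_n$ with
$$d(\ray(t_n),\ray'(s_n))\to0 .$$

Both rays minimize distance, so
$|s_n-t_n|\le d(\ray(0),P)+d(\ray(t_n),\ray'(s_n))$. Hence $s_n\to\infty$,
and $\ray'$ is infinite. After passing to a subsequence, $s_n-t_n$
converges to some $c$. The function $d(\ray(t),\ray'(t+c))$ is convex
on $[|c|,\infty)$ and tends to $0$ along the times $t_n$. It therefore
tends to $0$ as $t\to\infty$.
\end{proof}

\head{Remark.} The proof gives $|c|\le d(\ray(0),\ray'(0))$. If the
basepoints agree, then $c=0$, and convexity forces $\ray=\ray'$. We
also recover the filling property \cite[Prop.~4.4]{BMM}: by
Lemma~\ref{lem:decay} and Proposition~\ref{prop:bounded}, an ending
measure for $\ray$ has positive intersection number with every simple
closed curve.

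\end{document}
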